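\documentclass[12pt,a4paper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\y}{\mathtt{m}}
\newcommand{\ux}{\underline x}
\newcommand{\uX}{\underline X}
\newcommand{\PM}{\mathscr{M}}
\newcommand{\MP}{\PM[\ux]}
\newcommand{\px}{\R[\ux]}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\QM}[1]{\operatorname{QM}(#1)}
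\newcommand{\qm}[1]{\operatorname{qm}(#1)}

\begin{document}

\title[The perturbative Positivstellensatz for moment polynomials]{An elementary proof of the perturbative Positivstellensatz for moment polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klep, Magron and Vol\v{c}i\v{c} showed that a moment polynomial which is nonnegative under given constraints enters the associated quadratic module after an arbitrarily small perturbation. Their proof relies on conic duality, unbounded self-adjoint operators, direct integrals and Nussbaum's theorem. This paper gives a short proof that uses none of these. The Krein--Milman theorem supplies an extremal separating functional, and Taylor's formula for the sine shows that this functional is multiplicative. The argument works in any commutative real algebra whose generators satisfy a growth condition. It also yields the archimedean Positivstellensatz for moment polynomials.
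\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $x_1,\dots,x_n$ be commuting variables, and attach to each monomial $x^\alpha$ a further variable $\y(x^\alpha)$, which stands for the integral of $x^\alpha$ against an unspecified probability measure. Polynomials in both kinds of variables are called \emph{moment polynomials}. Many inequalities of probability theory assert that such a polynomial is nonnegative. The Cauchy--Schwarz inequality, for instance, says this of
$$\y(x_1^2)\,\y(x_2^2)-\y(x_1x_2)^2.$$

For ordinary polynomials, nonnegativity is certified by sums of squares \cite{Mar08}. On compact semialgebraic sets the standard certificate is Putinar's \cite{Put93}. On all of $\R^n$, Lasserre \cite{Las06} proved that a nonnegative polynomial becomes a sum of squares once a small multiple of a long enough partial sum of $\sum_j\exp(x_j^2)$ is added to it. Versions with constraints followed in \cite{LN07,Las13}. Klep, Magron and Vol\v{c}i\v{c} \cite{KMV} extended both certificates to moment polynomials. The extension of Lasserre's certificate is much the harder of the two, and the purpose of this paper is to simplify its proof.

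\subsection*{Moment polynomials}

We follow the notation of \cite{KMV}. Write $\px=\R[x_1,\dots,x_n]$, and let $\PM$ be the real polynomial ring in the variables $\y(x^\alpha)$ for $\alpha\in\N_0^n\setminus\{0\}$. The elements of $\MP=\PM\otimes\px$ are the moment polynomials, and those of $\PM$ are called \emph{pure}. With $\y(1)=1$, the symbol $\y$ extends to an $\PM$-linear map $\MP\to\PM$. If $\mu$ is a Borel probability measure on $\R^n$ with finite moments of all orders and $\uX\in\R^n$, then $f(\mu,\uX)$ is obtained from $f\in\MP$ by substituting $\int x^\alpha\dd\mu$ for $\y(x^\alpha)$ and $X_j$ for $x_j$.

Given constraints $S_1\subseteq\px$ and $S_2\subseteq\PM$, let $K(S_1)\subseteq\R^n$ be the closed set on which all members of $S_1$ are nonnegative. Let $\bK(S_1,S_2)$ consist of the measures $\mu$ as above that are supported on $K(S_1)$ and satisfy $s(\mu)\ge0$ for $s\in S_2$. With
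$$G=\big\{\y(g^2s)\colon g\in\MP,\ s\in\{1\}\cup S_1\big\},$$
we consider three quadratic modules:
\begin{itemize}
\item $\QM{S_1}$, generated in $\px$ by $S_1$;
\item $\qm{S_1,S_2}$, generated in $\PM$ by $G\cup S_2$;
\item $\QM{S_1,S_2}$, generated in $\MP$ by $G\cup S_1\cup S_2$.
\end{itemize}
Their elements are nonnegative on $\bK(S_1,S_2)\times K(S_1)$, since the generators are. The perturbations are built from
$$\Phi_r=\sum_{j=1}^n\sum_{k=0}^r\frac{x_j^{2k}}{k!},\qquad
\Psi_r=\sum_{j=1}^n\sum_{\substack{k,\ell\in\N,\\ k\ell\le r}}\frac{\y(x_j^{2k})^\ell}{(k!)^\ell\,\ell!}\qquad(r\in\N).$$

\subsection*{Main results}

We give a new proof of the following theorem of Klep, Magron and Vol\v{c}i\v{c} \cite[Theorem D and Theorem 6.9]{KMV}.

\begin{thmA}[Perturbative Positivstellensatz]\label{ta:a}
Let $S_1\subseteq\px$ be arbitrary and let $S_2\subseteq\PM$ be finite. For $f\in\MP$, the following are equivalent:
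\begin{enumerate}[\rm (i)]
\item $f\ge0$ on $\bK(S_1,S_2)\times K(S_1)$;
\item for each $\ve>0$ there is $r\in\N$ with $f+\ve(\Phi_r+\Psi_r)\in\QM{S_1,S_2}$.
\end{enumerate}
For $f\in\PM$, the following are equivalent:
\begin{enumerate}[\rm (i')]
\item $f\ge0$ on $\bK(S_1,S_2)$;
\item for each $\ve>0$ there is $r\in\N$ with $f+\ve(1+\Psi_r)\in\qm{S_1,S_2}$.
\end{enumerate}
\end{thmA}

We derive it from a statement in which moments play no role. Let $Q$ be a quadratic module in a commutative unital $\R$-algebra $A$, write $a\preceq b$ for $b-a\in Q$, and fix a sequence $1\preceq\theta_1\preceq\theta_2\preceq\cdots$ in $A$. Call $a\in A$ \emph{tame} if there is $C>0$ such that for each $k\in\N$,
\begin{equation}\label{e:tame}
a^{2k}\preceq C^k\,(2k)!\;\theta_r\qquad\text{for some }r\in\N.
\end{equation}
Call a linear functional $L\colon A\to\R$ \emph{admissible} if $L(1)=1$, $L(Q)\subseteq\R_{\ge0}$ and $\sup_rL(\theta_r)<\infty$.

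\begin{thmA}\label{ta:b}
Suppose the algebra $A$ is generated by tame elements, and let $f\in A$. If $\varphi(f)\ge0$ for every admissible homomorphism $\varphi\colon A\to\R$, then for each $\ve>0$ there is $r\in\N$ with $f+\ve\theta_r\in Q$.
\end{thmA}

The idea is as follows. If $f$ has no certificate, then some extremal admissible functional $L$ is negative at $f$. For tame $a$ and small $t$, the functional $g\mapsto L(g\sin(ta))$ is defined by a power series. As $|\sin|\le1$, it is dominated by $L$, so it is a multiple of $L$. Its derivative at $t=0$ then gives $L(ag)=L(a)L(g)$, so $L$ is a homomorphism.

Theorem \ref{ta:b} is proved in Section \ref{sec:abs}. In Section \ref{sec:mom} we apply it twice, first to $\px$ and then to moment polynomials, and obtain Theorem \ref{ta:a}.

\section{Preliminaries}\label{sec:prelim}

This section lists the classical facts that we use, and then relates our argument to the literature. Throughout, $\N=\{1,2,\dots\}$.

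A \emph{quadratic module} in $A$ is a subset $Q$ with $1\in Q$, $Q+Q\subseteq Q$ and $a^2Q\subseteq Q$ for $a\in A$. In particular, $Q$ is a convex cone containing all squares and all powers of its own elements. If a linear functional $L$ is nonnegative on $Q$, then the Cauchy--Schwarz inequality $L(ab)^2\le L(a^2)L(b^2)$ holds. Recall also that nonnegative polynomials in one variable, and hence nonnegative binary forms, are sums of squares.

From convexity we need two theorems \cite[Chapter 3]{Rud91}. By the Hahn--Banach theorem, for a sublinear function $\rho$ on a real vector space and a vector $g$, there is a linear functional $L\le\rho$ with $L(g)=\rho(g)$. By the Krein--Milman theorem, a compact convex subset of a Hausdorff locally convex space is the closed convex hull of its extreme points. From measure theory we need the next two results.

\begin{proposition}[Haviland; see {\cite[Theorem 1.12]{Sch17}}]\label{p:hav}
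Let $K\subseteq\R^n$ be closed. If a linear functional on $\px$ is nonnegative at every polynomial that is nonnegative on $K$, then it is given by integration against a positive Borel measure supported on $K$.
\end{proposition}

\begin{proposition}[Richter--Tchakaloff; see {\cite[Theorem 1.24]{Sch17}}]\label{p:rich}
Let $\mu$ be a Borel probability measure on a closed set $K\subseteq\R^n$, and let finitely many $\mu$-integrable polynomials be given. Then some finitely supported probability measure on $K$ assigns to them the same integrals as $\mu$.
\end{proposition}

\subsection{Comparison with existing work}

\subsubsection{Perturbative certificates}
The proof of Theorem \ref{ta:a} in \cite[Section 6]{KMV} compares a family of truncated conic programs with their duals and passes to a limiting functional. An unbounded GNS construction, strong commutativity of self-adjoint operators and a direct integral decomposition turn this functional into a homomorphism. Nussbaum's theorem \cite{Nus65} then produces a measure. We know of no other proof of the full statement.

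For ordinary polynomials without constraints, Klep, Magron and Sch\"otz \cite[Section 3]{KMS26} recently replaced the conic programs by a single separation argument, followed by Nussbaum's theorem. Our Lemma \ref{l:dom} and the gauge in Lemma \ref{l:ext} are adapted from their proof. After separation, one could also quote a version of Nussbaum's theorem for infinitely many variables \cite{GKM16,Sch18}, but that would leave the main analytic work to the quoted result. The proof below uses no form of Nussbaum's theorem, and no determinacy or operator theory.

\subsubsection{Extremal functionals}
The extremality argument in Lemma \ref{l:ext} is Choquet's method of caps \cite{Phe01}. For positive functionals on algebras and ordered vector spaces it appears in \cite[Section 12.4]{Sch90} and \cite[Section 3]{Scho19}. Proving that an extremal functional is multiplicative by multiplying its argument with a bounded element is also a classical idea. Burgdorf, Scheiderer and Schweighofer \cite[Section 4]{BSS12} carry it out for archimedean quadratic modules, using Taylor polynomials of $\sqrt{1-z}$. Sch\"otz \cite[Section 5]{Scho19} proves multiplicativity of pure states for a class of ordered $*$-algebras with unbounded elements. Our contribution is the short argument of Lemma \ref{l:mult}, which handles unbounded elements and arbitrary quadratic modules, together with the reduction of Theorem \ref{ta:a} to Theorem \ref{ta:b}.

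\section{A perturbative Positivstellensatz for commutative algebras}\label{sec:abs}

In this section we prove Theorem \ref{ta:b}. Let $A$, $Q$ and $(\theta_r)_r$ be as in the introduction, and assume that tame elements generate $A$. We first note that the $\theta_r$ bound every element.

\begin{lemma}\label{l:dom}
For each $g\in A$ there are $c>0$ and $r\in\N$ with $\pm g\preceq c\,\theta_r$.
\end{lemma}

\begin{proof}
The elements with this property form a subspace containing $1$. So it suffices to treat products $a_1^{k_1}\cdots a_d^{k_d}$ of powers of tame elements, which we do by induction on $d$. Write the product as $a_1^{k_1}v$. Then
$$\pm2a_1^{k_1}v\preceq a_1^{2k_1}+v^2.$$
The first summand is bounded by \eqref{e:tame}. The second is a product of $d-1$ powers of tame elements, so the induction hypothesis applies to it.
\end{proof}

Call an admissible functional $L$ \emph{extremal} if every linear functional $L'$ on $A$ that satisfies $|L'(q)|\le L(q)$ for all $q\in Q$ is a scalar multiple of $L$.

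\begin{lemma}\label{l:ext}
Let $f\in A$ and $\ve>0$, and suppose $f+\ve\theta_r\notin Q$ for all $r$. Then $L(f)<0$ for some extremal admissible functional $L$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:dom},
$$\rho(g)=\inf\{c>0\colon g\preceq c\,\theta_r\text{ for some }r\}$$
is a finite sublinear function on $A$, and $\rho(-f)\ge\ve$ by assumption. Let $\cB$ be the set of linear functionals $L\le\rho$. Equivalently,
$$\cB=\{L\colon L(Q)\subseteq\R_{\ge0}\text{ and }L(\theta_r)\le1\text{ for all }r\}.$$
This is a closed convex subset of $\prod_{g\in A}[-\rho(-g),\rho(g)]$, so it is compact. By the Hahn--Banach theorem some member of $\cB$ is negative at $f$. By the Krein--Milman theorem the same holds for some extreme point $L$ of $\cB$. From $L(f)^2\le L(1)L(f^2)$ we get $L(1)>0$.

Suppose $|L'(q)|\le L(q)$ for all $q\in Q$. The sequences $L(\theta_r)$ and $(L+L')(\theta_r)$ are nondecreasing and bounded. Hence $L(\theta_r)$ has a limit in $(0,1]$, and $L'(\theta_r)/L(\theta_r)$ has a limit $\lambda\in[-1,1]$. Put $D=\frac12(L'-\lambda L)$. Then $L\pm D$ is nonnegative on $Q$, and $(L\pm D)(\theta_r)$ increases to $\lim_rL(\theta_r)\le1$. Thus $L\pm D\in\cB$, and $D=0$ because $L$ is an extreme point. So $L'=\lambda L$, and $L/L(1)$ is the required functional.
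\end{proof}

The next lemma is the key step.

\begin{lemma}\label{l:mult}
Every extremal admissible functional $L$ is a homomorphism.
\end{lemma}

\begin{proof}
It suffices to show $L(ag)=L(a)L(g)$ for tame $a$ and arbitrary $g\in A$. Let $C$ be as in \eqref{e:tame} and let $M=\sup_rL(\theta_r)$. Since $(2k)!\le4^k(k!)^2$,
$$L(ga^k)^2\le L(g^2)L(a^{2k})\le M\,L(g^2)\,(4C)^k(k!)^2\qquad(k\in\N).$$
Hence $\sum_k t^kL(ga^k)/k!$ converges absolutely for all $g\in A$ whenever $|t|<(4C)^{-1/2}$. For such $t$ define a linear functional on $A$ by
$$L_t(g)=\lim_{N\to\infty}L\big(g\,T_N(ta)\big),\qquad\text{where}\quad T_N(z)=\sum_{k=0}^{N-1}\frac{(-1)^kz^{2k+1}}{(2k+1)!}.$$
Taylor's formula gives $|\sin z-T_N(z)|\le z^{2N}/(2N)!$ for all real $z$. The two univariate polynomials
$$1+\frac{z^{2N}}{(2N)!}\pm T_N(z)$$
are therefore nonnegative, and so they are sums of squares. Substitute $z=ta$, multiply by $q\in Q$ and apply $L$. This gives
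$$\big|L\big(q\,T_N(ta)\big)\big|\le L(q)+\frac{t^{2N}L(qa^{2N})}{(2N)!}.$$
The last summand is a term of a convergent series, so $|L_t(q)|\le L(q)$ in the limit. By extremality $L_t$ is a multiple of $L$, that is,
$$L_t(g)=L_t(1)\,L(g)\qquad(g\in A).$$
Both sides are convergent power series in $t$. Their linear terms give $L(ag)=L(a)L(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:b}]
If the conclusion fails, then Lemmas \ref{l:ext} and \ref{l:mult} yield an admissible homomorphism that is negative at $f$.
\end{proof}

\section{The perturbative Positivstellensatz for moment polynomials}\label{sec:mom}

To deduce Theorem \ref{ta:a}, we show that formal moments are tame (Lemma \ref{l:gen}) and that admissible homomorphisms come from measures (Lemma \ref{l:meas}). We start with two closure properties, which hold for any $A$, $Q$ and $(\theta_r)_r$.

\begin{lemma}\label{l:closure}
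The tame elements form a subspace containing $1$. If $a^2\preceq u$ and $u$ is tame, then $a$ is tame.
\end{lemma}

\begin{proof}
Clearly $1$ is tame, and so are scalar multiples of tame elements. Sums are handled by $(a+b)^{2k}\preceq4^k(a^{2k}+b^{2k})$, which holds because the difference is a nonnegative binary form in $a,b$.

For the second claim let $v=u-a^2\in Q$. Every term in the binomial expansion of $u^k=(a^2+v)^k$ is a square times a power of $v$, and so lies in $Q$. Hence $a^{2k}\preceq u^k\preceq1+u^{2k}$. If $u$ satisfies \eqref{e:tame} with the constant $C$, then $a$ satisfies it with $C+1$.
\end{proof}

Next we treat ordinary polynomials. Part (2) below is the main implication of \cite[Corollary 6.14]{KMV}. There it is a consequence of Theorem \ref{ta:a}, while here it is a step toward that theorem.

\begin{lemma}\label{l:poly}
Let $S_1\subseteq\px$ and $p\in\px$.
\begin{enumerate}[\rm (1)]
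\item There are $c>0$ and $r\in\N$ with $c\,\Phi_r-p\in\QM{S_1}$.
\item If $p\ge0$ on $K(S_1)$, then for each $\ve>0$ there is $r\in\N$ with $p+\ve\Phi_r\in\QM{S_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A=\px$, $Q=\QM{S_1}$ and $\theta_r=\Phi_r$. Each $x_j$ is tame, as $x_j^{2k}\preceq k!\,\Phi_k$. Each admissible homomorphism is the evaluation at a point of $K(S_1)$. Now apply Lemma \ref{l:dom} and Theorem \ref{ta:b}.
\end{proof}

In the next two lemmas $S_1\subseteq\px$ and $S_2\subseteq\PM$ are arbitrary, and $(A,Q,\theta_r)$ is either of
\begin{equation}\label{e:cases}
\big(\MP,\ \QM{S_1,S_2},\ \Phi_r+\Psi_r\big),\qquad\big(\PM,\ \qm{S_1,S_2},\ 1+\Psi_r\big).
\end{equation}
In both cases $\y$ maps $\QM{S_1}$ into $Q$. In particular $Q$ contains $\y(x_j^{2k})$ and its powers, and thus every summand of $\Psi_r$. It follows that $1\preceq\theta_1\preceq\theta_2\preceq\cdots$ and
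\begin{equation}\label{e:mPhi}
\y(\Phi_r)\preceq n+\Psi_r\preceq n\,\theta_r.
\end{equation}

\begin{lemma}\label{l:gen}
The algebra $A$ is generated by tame elements.
\end{lemma}

\begin{proof}
In the first case of \eqref{e:cases} each $x_j$ is tame, as $x_j^{2k}\preceq k!\,\theta_k$. It remains to show, in both cases, that $\y(p)$ is tame for $p\in\px$. By the definition of $\Psi_r$,
$$\y(x_j^{2k})^{2\ell}\preceq(k!)^{2\ell}\,(2\ell)!\;\theta_{2k\ell}\qquad(k,\ell\in\N).$$
So each $\y(x_j^{2k})$ is tame, and by Lemma \ref{l:closure} so is each $\y(\Phi_r)$. Lemma \ref{l:poly}(1) gives $c$ and $r$ with $c\,\Phi_r-p^2\in\QM{S_1}$. Since $\y(p^2)-\y(p)^2=\y\big((p-\y(p))^2\big)\in Q$, we obtain
$$\y(p)^2\preceq\y(p^2)\preceq c\,\y(\Phi_r).$$
Thus $\y(p)$ is tame by Lemma \ref{l:closure}.
\end{proof}

\begin{lemma}\label{l:meas}
Every admissible homomorphism $\varphi\colon A\to\R$ is the evaluation at an element of $\bK(S_1,S_2)\times K(S_1)$ in the first case of \eqref{e:cases}, and at an element of $\bK(S_1,S_2)$ in the second.
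\end{lemma}

\begin{proof}
Let $M=\sup_r\varphi(\theta_r)$, and let $p\in\px$ be nonnegative on $K(S_1)$. For $\ve>0$, Lemma \ref{l:poly}(2) gives $r$ with $\y(p)+\ve\,\y(\Phi_r)\in Q$. By \eqref{e:mPhi}, $\varphi(\y(p))\ge-\ve nM$. As $\ve$ is arbitrary, $\varphi(\y(p))\ge0$.

By Proposition \ref{p:hav} there is a measure $\mu$ supported on $K(S_1)$ with $\varphi(\y(p))=\int p\dd\mu$ for all $p\in\px$. Taking $p=1$ shows that $\mu$ is a probability measure. Since $\varphi$ is a homomorphism, $\varphi(h)=h(\mu)$ for all $h\in\PM$. Then $\mu\in\bK(S_1,S_2)$ because $S_2\subseteq Q$. In the first case we also have $S_1\subseteq Q$, so $\uX=(\varphi(x_1),\dots,\varphi(x_n))$ lies in $K(S_1)$, and $\varphi$ is the evaluation at $(\mu,\uX)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:a}]
(i)$\Rightarrow$(ii) and (i')$\Rightarrow$(ii'): By Lemmas \ref{l:gen} and \ref{l:meas}, the hypotheses of Theorem \ref{ta:b} hold in the respective case of \eqref{e:cases}.

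(ii)$\Rightarrow$(i): We argue as in \cite{KMV}. Let $(\mu,\uX)\in\bK(S_1,S_2)\times K(S_1)$. Only finitely many formal moments occur in $f$ and $S_2$. By Proposition \ref{p:rich}, there is a finitely supported $\nu\in\bK(S_1,S_2)$ with $f(\nu,\uX)=f(\mu,\uX)$. Choose $R$ so that $x_1^2,\dots,x_n^2\le R$ at $\uX$ and on the support of $\nu$. Then for all $r$,
$$\Phi_r(\uX)\le ne^R,\qquad\Psi_r(\nu)\le n\sum_{k\ge1}\big(e^{R^k/k!}-1\big)\le n\exp(e^R),$$
where the last step uses the superadditivity of $e^z-1$ on $\R_{\ge0}$. Evaluating (ii) at $(\nu,\uX)$ and letting $\ve\to0$ gives $f(\mu,\uX)\ge0$. The same argument without $\uX$ proves (ii')$\Rightarrow$(i').
\end{proof}

\begin{remark}
Finiteness of $S_2$ was used only for (ii)$\Rightarrow$(i) and (ii')$\Rightarrow$(i'). The case $\bK(S_1,S_2)=\emptyset$ needs no separate treatment: by Lemma \ref{l:meas} there are then no admissible homomorphisms, and Theorem \ref{ta:b} applies to every $f$.
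\end{remark}

\subsection{The archimedean case}

For $\theta_r=1$, Theorem \ref{ta:b} reduces to Jacobi's representation theorem \cite{Jac01} for $\R$-algebras. Accordingly, our argument also proves the archimedean Positivstellensatz of \cite[Theorem 4.2]{KMV}.

\begin{corollary}\label{c:arch}
Let $S_1\subseteq\px$ and $S_2\subseteq\PM$, and suppose $N-x_1^2-\cdots-x_n^2\in\QM{S_1}$ for some $N\in\N$. Then $f\in\MP$ is nonnegative on $\bK(S_1,S_2)\times K(S_1)$ if and only if $f+\ve\in\QM{S_1,S_2}$ for all $\ve>0$. Likewise, $f\in\PM$ is nonnegative on $\bK(S_1,S_2)$ if and only if $f+\ve\in\qm{S_1,S_2}$ for all $\ve>0$.
\end{corollary}

\begin{proof}
The certificates clearly imply nonnegativity. For the converse take $\theta_r=1$ throughout. Since $x_j^2\preceq N$, Lemma \ref{l:closure} shows that each $x_j$ is tame, both in $\px$ and in $\MP$. Hence Lemma \ref{l:poly} holds with $1$ in place of $\Phi_r$. Its first part gives $\y(p)^2\preceq\y(p^2)\preceq c$ for a constant $c$ depending on $p\in\px$, so $\y(p)$ is tame. Its second part gives $\varphi(\y(p))\ge0$ for every admissible homomorphism $\varphi$ and every $p$ that is nonnegative on $K(S_1)$. The second paragraph of the proof of Lemma \ref{l:meas} then applies unchanged, and Theorem \ref{ta:b} completes the proof.
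\end{proof}

\end{document}
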